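\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\YK}{\overline Y^K}
\newcommand{\sslash}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
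\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\title[K-moduli of cubic surfaces with weighted lines]{K-moduli of cubic surfaces with weighted lines and birational models of the marked moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the K-moduli spaces of marked cubic surfaces whose boundary is an arbitrary weighted sum of the 45 triangles of lines. They are exactly the birational models of the marked GIT moduli space attached to the interior of the 21-dimensional cone spanned by the Eckardt divisors. We find all the walls, which are of three types. Every projective small modification of the marked GIT moduli space is one of these K-moduli spaces, and Naruki's cross-ratio variety is the graph of the birational map between two of them.
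\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 27 lines give a cubic surface a canonical boundary, and hence two ways to compactify the moduli space $Y$ of smooth marked cubic surfaces.

If the lines have weight greater than $\frac19$, one obtains moduli spaces of KSBA stable pairs (cf. \cite{HKT09,Sch23,Kim26}). For the weight $\frac19+\varepsilon$ the normalized moduli space is Naruki's cross-ratio variety $\overline N$ (cf. \cite{Nar82,GKS21}). If the weight is less than $\frac19$, one obtains K-moduli spaces. Zhao \cite{Zha23} proved that for equal weights these have no walls and coincide with the GIT quotient. With markings, this is the space $B$ obtained from $\overline N$ by contracting 40 divisors to points, called cusps. For log Calabi--Yau wall crossing of cubic surfaces, see \cite{Chu26}.

On a marked surface the weights need not be equal, which leads to the following questions.

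\begin{ques}\leavevmode
\begin{enumerate}
\item Which compactifications of $Y$ are K-moduli spaces for unequal weights on the lines, and where are the walls?
\item Can the KSBA space $\overline N$ be recovered from them?
\end{enumerate}
\end{ques}

We answer these questions for all boundaries which are sums of triangles. For each of the 45 trios $t$ of coplanar lines, let $\Pi_t\in|-K_S|$ be the sum of its lines. A \emph{weight} is a vector $b\in\QQ^{45}_{\ge0}$ with $c:=\sum b_t<1$, and we put
\[
D_b=\sum_t b_t\Pi_t=\sum_\ell a_\ell L_\ell,\qquad a_\ell=\sum_{t\ni\ell}b_t .
\]
Every combination of lines which is proportional to $-K_S$ and close to one with equal coefficients in $(0,\frac19)$ has this form. Let $\YK_b$ be the normalized K-moduli space of the marked pairs $(S,D_b)$.

Let $E_t\subset B$ be the Eckardt divisor, the closure of the locus in $Y$ where the lines of $t$ are concurrent. Let $h$ be the GIT polarization, normalized so that invariants of degree $k$ are sections of $kh$. Set
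\[
\Lambda_b=8(1-c)h+9\sum_t b_tE_t .
\]

\begin{theorem}\textup{(Theorem \ref{model}, Proposition \ref{class})}\label{A}
For every weight $b$,
\[
\YK_b\simeq\Proj\bigoplus_{m\geq0} H^0(B,m\Lambda_b).
\]
The cone $\cE$ spanned by the Eckardt divisors has full dimension $21$ in $\Cl(B)_\QQ$, and its interior consists exactly of the positive multiples of the classes $\Lambda_b$.
\end{theorem}

For a set $Q$ of lines, write $a(Q)=\sum_{\ell\in Q}a_\ell$. Each cusp determines a partition of the 27 lines into three sets $N_1,N_2,N_3$ of nine, namely a triad of Steiner trihedral pairs.

\begin{theorem}\textup{(Theorem \ref{walls}, Proposition \ref{occur})}\label{B}
The set of marked surfaces for which $(S,D_b)$ is K-semistable, and hence the space $\YK_b$, is constant on each chamber cut out by the following hyperplanes:
\begin{enumerate}
\item[(a)] $a(N_i)=a(N_j)$, for a cusp and $i\ne j$;
\item[(b)] $9\,a(Q)=2+7c$, where $Q$ is the symmetric difference of two trios with one common line;
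\item[(c)] $3\,a(t)=2+4c$, for a trio $t$.
\end{enumerate}
They come from surfaces of type $2A_2$, $A_3+2A_1$ and $D_4$ respectively, and the semistable locus changes at some point of each of them. Every K-semistable limit is a cubic surface with only $A_1$, $A_2$, $A_3$ or $D_4$ singularities.
\end{theorem}

For equal weights, $\Lambda_b$ is a multiple of $h$, so Theorem \ref{A} recovers the cubic case of \cite{Zha23}. These weights lie on all the hyperplanes of type (a) at once. Moving off them gives the link with stable pairs.

\begin{theorem}\textup{(Theorem \ref{small})}\label{C}
Every normal projective variety with a small birational morphism to $B$ is isomorphic over $B$ to some $\YK_b$. If $b^+$ and $b^-$ are general opposite small perturbations of a positive equal weight, then $\YK_{b^+}$ and $\YK_{b^-}$ are smooth, and $\overline N$ is the closure of $Y$ in $\YK_{b^+}\times\YK_{b^-}$.
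\end{theorem}

The closest earlier work treats a cubic surface with one arbitrary hyperplane section. Its variation of GIT was computed in \cite{GM19} and compared with K-stability in \cite{GMS21,MPZ24}. Our comparison with GIT in Section \ref{sec3} adapts those papers, and uses the moduli continuity method of \cite{OSS16} with a local volume estimate of the kind found in \cite{ADL24}. The new steps are to identify the CM line bundles with Eckardt divisors, and to compute the walls through quadratic forms on the root lattice $E_6$. The results concern degree three only; Section \ref{sec6} states what is not covered.

\section{Preliminaries}

\begin{convention}
The ground field is $\CC$. We use the terminology of \cite{KM98,Xu25}. Line bundles are written additively, and section rings are taken in sufficiently divisible degrees.
\end{convention}

\subsection{K-stability}
A klt log Fano pair $(X,D)$ is K-semistable (resp. K-stable) if $A_{X,D}(v)\ge S_{X,D}(v)$ (resp. $>$) for every divisorial valuation $v$. We need three general results.

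\begin{theorem}\textup{(cf. \cite{Xu25})}\label{Kmod}
K-semistability is open in families of log Fano pairs. The K-semistable pairs with fixed dimension, volume and denominator of the boundary have a projective good moduli space $\overline M^K$, whose points are the K-polystable pairs. After a finite base change, a family of K-semistable pairs over a punctured smooth curve extends with a K-polystable central fiber.
\end{theorem}

\begin{theorem}\textup{(cf. \cite{LL19})}\label{local}
If $(S,D)$ is a K-semistable log Fano surface and $v$ is a divisorial valuation centered at a closed point, then
$(K_S+D)^2\le\frac94A_{S,D}(v)^2\vol(v)$.
\end{theorem}

\begin{theorem}\textup{(cf. \cite{Ber16,Fuj19})}\label{ding}
Let $(\cS,\cD,\cL)\to\PP^1$ be a compactified normal ample test configuration of a log Fano surface $(S,D)$. Write $K_{\cS/\PP^1}+\cD+\Gamma\sim_\QQ-\cL$ with $\Gamma$ supported on $\cS_0$. If $(S,D)$ is K-semistable, then
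\[
-\frac{\cL^3}{3(K_S+D)^2}-1+\lct(\cS,\cD+\Gamma;\cS_0)\ge0 .
\]
If $(S,D)$ is K-polystable, equality holds only for product test configurations.
\end{theorem}

A smooth cubic surface $S$ is K-stable (cf. \cite{Tia90,OSS16}). If it has no Eckardt point, then each $(S,\Pi_t)$ is log canonical, and so
\[
A_{S,D_b}(v)\ge(1-c)A_S(v)>(1-c)S_{S,0}(v)=S_{S,D_b}(v).
\]
Thus $(S,D_b)$ is K-stable, and we get a quasi-finite morphism $Y\setminus\bigcup E_t\to\overline M^K$.

\begin{defn}
The space $\YK_b$ is the normalization in $\CC(Y)$ of the closure of the image of this morphism.
\end{defn}

\subsection{Marked cubic surfaces}
We refer to \cite[Chapter 9]{Dol12} for classical facts. Let $V=K_S^\perp\subset\Pic(S)_\QQ$, with the positive definite form $(\ ,\ )$ opposite to the intersection form. It contains the root system $E_6$, with Weyl group $W$. We use the same letter $\ell$ for the class of a line and for its projection to $V$, so that $|\ell|^2=\frac43$.

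Let $G=\SL_4$, and let $U\subset\PP^{19}$ be the open set of cubics with at worst du Val singularities. Markings form a connected $W$-torsor over the locus of smooth cubics. Let $\wt U\to U$ be the normalization of $U$ in this torsor.

There are no local-to-global obstructions to deforming these surfaces (cf. \cite{HP10}). Hence, near a point $z\in\wt U$, the map $\wt U\to U$ is the product of a smooth factor and the Weyl covers of the versal deformations of the singularities of $S_z$. In particular $\wt U$ is smooth. The vanishing cycles at $z$ form a root subsystem $\Delta(z)$ of the same type as the singularities, and $W(\Delta(z))$ fixes $z$. Each of the 36 pairs of roots $\pm\alpha$ defines a nodal divisor $R_\alpha=\{z:\alpha\in\Delta(z)\}$.

A cubic is GIT-stable (resp. semistable) if and only if it has at worst $A_1$ (resp. $A_1$ or $A_2$) singularities. The only strictly polystable cubic is
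\[
S_*=\{x_1x_2x_3=w^3\}.
\]
We put $B=\wt U^{ss}\sslash G$. Its cusps are the points over $[S_*]$.

\begin{theorem}\textup{(cf. \cite{Nar82,DvGK05,CvG04})}\label{naruki}
The variety $B$ is smooth away from its $40$ cusps. Naruki's variety $\overline N$ is the blow-up of $B$ at the cusps, and its exceptional divisors are isomorphic to $(\PP^1)^3$. The Picard number of $\overline N$ is $61$, so $\dim\Cl(B)_\QQ=21$.
\end{theorem}

The non-stable locus has codimension at least two in $\wt U$, and the cusps have codimension four in $B$. We may therefore identify $\Pic^G(\wt U)_\QQ$ with $\Cl(B)_\QQ$, and invariant section rings on $\wt U$ with section rings on $B$. The pull-back of $\cO_{\PP^{19}}(1)$ corresponds to $h$.

\section{K-moduli spaces as birational models}\label{sec3}

In this section we show that every K-semistable limit is a du Val cubic surface, compare K-stability with GIT, and deduce the isomorphism in Theorem \ref{A}.

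\subsection{Triangles and Eckardt divisors}
A du Val cubic contains finitely many lines, and hence has finitely many plane sections which are sums of lines. Since $\wt U$ is normal, Zariski's Main Theorem shows that each line $L_\ell$ and each plane $\Pi_t$ extends over $\wt U$. So every $z\in\wt U$ defines a pair $(S_z,D_b)$. Let $h_t$ be the pull-back of $\cO(1)$ under $\Pi_t\colon\wt U\to\check\PP^3$.

Let $\mathcal T$ be the variety of cubics $F$ together with a plane $\Pi$ and an ordered decomposition of $F|_\Pi\ne0$ into three lines. It is smooth and irreducible of dimension $3+6+10=19$.

\begin{lemma}\label{eck}
We have $E_t\sim_\QQ h+h_t$.
\end{lemma}

\begin{proof}
The Aronhold invariant of a ternary cubic has degree $4$ and weight $4$. Applied to $F|_{\Pi_t}$, it gives an invariant section of $4h+4h_t$. On a product of three linear forms it is a nonzero constant times $\delta^4$, where $\delta$ is their determinant.

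The divisor $\{\delta=0\}\subset\mathcal T$ is reduced and irreducible. Its general member has $F$ smooth, because smooth cubics with Eckardt points exist. The map $\wt U\to\mathcal T$ given by an ordering of $t$ is quasi-finite. Hence every component of the pull-back of $\{\delta=0\}$ dominates that divisor, and so meets the locus of smooth cubics. There the map is \'etale. The pull-back is therefore the reduced Eckardt divisor.
\end{proof}

In particular,
\begin{equation}\label{Lam}
\Lambda_b=(8+c)h+9\sum_t b_th_t .
\end{equation}

\subsection{K-semistable limits}

\begin{prop}\label{duval}
Let $(\cS,\cD)\to(C,0)$ be a family of K-semistable log Fano pairs over a smooth curve, which over $C\setminus\{0\}$ is a family of smooth marked cubics with boundary $D_b$. Then $\cS$ is a family of du Val cubic surfaces.
\end{prop}

\begin{proof}
Let $\cD_t$ be the closure of the family of triangles $\Pi_t$. All fibers are integral, so after shrinking $C$ we have $K_\cS+\cD_t\sim0$. Thus $(1-c)K_\cS\sim_\QQ K_\cS+\cD$ is $\QQ$-Cartier, and $\cS$ is a $\QQ$-Gorenstein smoothing of the klt surface $\cS_0$. By \cite[Proposition 3.10]{KSB88}, a singularity of $\cS_0$ which is not du Val has type $\frac1{en^2}(1,enk-1)$ with $n\ge2$. It is thus $\CC^2/\Sigma$, where $\Sigma\not\subset\SL_2$ is a diagonal group of order at least $4$ acting freely off the origin.

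Suppose that there is such a point. On $\cS_0$ there is a rational $2$-form with divisor $-\cD_t|_{\cS_0}$. Its pull-back to $\CC^2$ is an invariant form $dx\wedge dy/f_t$, so $f_t$ has the same character as $xy$. This character is nontrivial, and differs from those of $x$ and $y$ because the action is free off the origin. Hence $f_t$ has multiplicity at least $2$.

The order of vanishing at the origin therefore induces a valuation on $\cS_0$ with log discrepancy at most $2-2c$ and volume $1/|\Sigma|$. Theorem \ref{local} gives
\[
3(1-c)^2\le\frac94\cdot\frac{4(1-c)^2}{|\Sigma|},
\]
that is, $|\Sigma|\le3$. This is a contradiction. So $\cS_0$ is a du Val del Pezzo surface of degree $3$. Its anticanonical bundle is very ample and has no higher cohomology, and $-K_{\cS/C}$ embeds the family in $\PP^3\times C$ near $0$.
\end{proof}

\subsection{Comparison with GIT}
Let $P_b=\PP^{19}\times\prod_{b_t>0}\check\PP^3$, and let $Z_b$ be the normalization in $\CC(\wt U)$ of the closure of the image of $\wt U\to P_b$. This is a normal projective $G$-variety, in which $\wt U$ is the preimage of $U$. Formula \eqref{Lam} extends $\Lambda_b$ to an ample class on $Z_b$. Since $Z_b\to P_b$ is finite, semistability and polystability can be checked in $P_b$.

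\begin{lemma}\label{KtoGIT}
Let $z\in\wt U$. If $(S_z,D_b)$ is K-semistable (resp. K-polystable), then $z$ is GIT-semistable (resp. polystable) in $Z_b$.
\end{lemma}

\begin{proof}
A one-parameter subgroup of $G$ gives a family of cubics $\cS$ in the projectivization of a rank $4$ bundle of degree $0$ on $\PP^1$, together with a family of planes for each $t$. Let $H$ be the relative hyperplane class, and use $h,h_t$ also for the resulting classes on $\PP^1$. The Hilbert--Mumford weight is $\deg\Lambda_b$.

Let $\cD'$ be the sum of the sections of $\cS$ by these planes, with coefficients $b_t$. It may contain components of $\cS_0$. Since $\cS\sim3H+h$, the class
\[
\cL=-(K_{\cS/\PP^1}+\cD')=(1-c)H-h-\sum b_th_t
\]
is relatively ample, and
\[
-\cL^3=9(1-c)^2\deg\Big(h+\sum b_th_t\Big)-(1-c)^3\deg h=(1-c)^2\deg\Lambda_b .
\]
Apply Theorem \ref{ding} to the normalization of $\cS$. The divisor $\Gamma$ is the sum of the conductor and the vertical part of $\cD'$, so it is effective. The log canonical threshold is then at most $1$, with equality only if $\Gamma=0$. Hence $\deg\Lambda_b\ge0$.

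Suppose that the pair is K-polystable and $\deg\Lambda_b=0$. Then $\Gamma=0$, the hypersurface $\cS$ is normal, and the test configuration is a product. A connected group of automorphisms preserves every line. So the central fiber, with its sections $\Pi_t$ for $b_t>0$, is isomorphic to the general fiber. The isomorphism is linear because both embeddings are anticanonical. Thus every limit of weight zero lies in the original orbit in $P_b$, which proves polystability.
\end{proof}

\begin{theorem}\label{model}
The semistable locus $Z_b^{ss}$ is contained in $\wt U$, and consists of the points $z$ for which $(S_z,D_b)$ is K-semistable. Moreover,
\[
\YK_b\simeq Z_b\sslash G\simeq\Proj\bigoplus_mH^0(B,m\Lambda_b).
\]
The K-semistable locus in $\wt U$ depends only on the ray of $\Lambda_b$ in $\Cl(B)_\QQ$.
\end{theorem}

\begin{proof}
Let $z\in Z_b$ be polystable. Choose a curve through $z$ whose general point is a smooth cubic without Eckardt points. After a base change, this family of pairs has a K-polystable limit. By Proposition \ref{duval} and the finiteness of $\wt U\to U$, the limit is $(S_{z'},D_b)$ for a point $z'\in\wt U$ which is a limit of translates of points of the curve. By Lemma \ref{KtoGIT}, $z'$ is polystable. The points $z$ and $z'$ have the same image in $Z_b\sslash G$, and so lie in one orbit.

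Thus every polystable point lies in $\wt U$ and is K-polystable. The orbit closure of a semistable point contains a polystable point. By openness, every semistable point lies in $\wt U$ and is K-semistable. The converse is Lemma \ref{KtoGIT}.

We obtain a morphism $Z_b\sslash G\to\overline M^K$ of projective schemes. It is finite, because only finitely many orbits of $\wt U$ lie over the orbit of a given cubic. Its source is normal with function field $\CC(Y)$, so it is $\YK_b$.

For sufficiently divisible $m$, the composite of the injections
\[
H^0(Z_b,m\Lambda_b)^G\hookrightarrow H^0(\wt U,m\Lambda_b)^G\hookrightarrow H^0(Z_b^{ss},m\Lambda_b)^G
\]
is an isomorphism, since both ends are the sections of $\cO(m)$ on the quotient. The middle term is $H^0(B,m\Lambda_b)$, which gives the second isomorphism. It also shows that $Z_b^{ss}$ is the locus in $\wt U$ where some invariant section of a multiple of $\Lambda_b$ is nonzero. This proves the last assertion.
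\end{proof}

\section{The cusps and Naruki's compactification}

\subsection{The local model}
The surface $S_*$ has an $A_2$ point $P_i$ where only $x_i$ is nonzero, for $i=1,2,3$. It has three lines $l_i=\{w=x_i=0\}$. Let $T$ be the two-dimensional torus which fixes $w$ and acts on $x_i$ with weight $e_i$, where $e_1+e_2+e_3=0$.

Fix $z\in\wt U$ over $S_*$. Let $N_i$ be the set of nine lines orthogonal to the $i$-th factor of $\Delta(z)=3A_2$. These three sets partition the 27 lines. Since $P_i\notin l_i$, the lines specializing to $l_i$ belong to $N_i$, and hence are exactly the lines of $N_i$.

The only plane sections of $S_*$ made of lines are $3l_i=\{x_i=0\}$ and $l_1+l_2+l_3=\{w=0\}$. The six trios contained in $N_i$ specialize to the first. Each of the other 27 trios has one line in each $N_i$ and specializes to the second.

For $D=\sum\beta_tE_t$ with $\beta_t\in\QQ$, put
\[
m_i=\sum_{t\subset N_i}\beta_t,\qquad I=\{i:m_i<\max(m_1,m_2,m_3)\}.
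\]

\begin{lemma}\label{cusp}
\'Etale locally at the cusp, $B$ is the cone $\mathcal C$ of decomposable tensors in $\fh_1\otimes\fh_2\otimes\fh_3$, where $\fh_i\simeq\CC^2$. The algebra $\bigoplus_k\cO_B(kD)$ is finitely generated, and its relative $\Proj$ is locally the closure of the graph of
$\mathcal C\dashrightarrow\prod_{i\in I}\PP(\fh_i)$.
\end{lemma}

\begin{proof}
The stabilizer of $z$ in $\PGL_4$ preserves each $l_i$, so it is $T$. A slice to the orbit of $S_*$ in $U$ is
\[
x_1x_2x_3=w^3+\sum_i(p_iwx_i^2+q_ix_i^3).
\]
The parameters $p_i,q_i$ have weights $-2e_i,-3e_i$, and give coordinates on the first order deformations of $P_i$. Passing to the Weyl covers, the normal space to the orbit of $z$ is $\fh=\fh_1\oplus\fh_2\oplus\fh_3$. Here $\fh_i$ is the reflection representation of the $i$-th $A_2$, and its linear forms have weight $-e_i$. By Luna's slice theorem, $B$ is \'etale locally $\fh\sslash T=\mathcal C$.

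The bundle $h$ is generated at $z$ by the coefficient of $w^3$, which has weight $0$. The bundle $h_t$ is generated by the coefficient of $x_i$ if $t\subset N_i$, and otherwise by that of $w$. These have weights $-e_i$ and $0$. By Lemma \ref{eck}, sections of $kD$ correspond to functions on $\fh$ of weight $k\sum m_ie_i$.

Put $m=\max m_i$. These functions are spanned by the forms of degree $k(m-m_i)+j$ on $\fh_i$, where $j\ge0$ is independent of $i$. Over the invariants they are generated by $\bigotimes_{i\in I}\operatorname{Sym}^{k(m-m_i)}\fh_i^*$. This proves the remaining assertions.
\end{proof}

Any class in $\Cl(B)_\QQ$ determines in the same way a rational character of $T$, which we call its \emph{character at the cusp}. The characters of $h$ and $D$ are $0$ and $\sum m_ie_i$. If $\alpha$ lies in the $i$-th $A_2$, then $R_\alpha$ is cut out by a linear form on $\fh_i$, and has character $-e_i$.

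\subsection{The class group}
Let $\Bal\subset\QQ^{27}$ be the $21$-dimensional space of vectors $a$ with $\sum a_\ell\ell=0$ in $V$. Write $\one_t$ for the indicator vector of a trio and $\one$ for the constant vector.

\begin{prop}\label{class}
There is a $W$-equivariant isomorphism $\Cl(B)_\QQ\simeq\Bal$ such that
\[
E_t\mapsto\one_t,\qquad h\mapsto\tfrac1{20}\one,\qquad
R_\alpha\mapsto\Big(\tfrac12(\ell,\alpha)^2-\tfrac15\Big)_\ell .
\]
The interior of $\cE$ consists of the positive multiples of the classes $\Lambda_b$, and contains $h$.
\end{prop}

\begin{proof}
The Eckardt hypersurface in $\PP^{19}$ has degree $100$, and its general member has one Eckardt point. The discriminant has degree $32$. Pulling back to $\wt U$ gives
\begin{equation}\label{sums}
\sum_tE_t=100h,\qquad \sum_{\pm\alpha}R_\alpha=16h .
\end{equation}

The action of $W$ on the lines has rank three, so $\QQ^{27}$ is a sum of irreducible representations of dimensions $1$, $6$ and $20$. The space $\Bal$ is the sum of the first and the last. It is therefore spanned by the vectors $\one_t$.

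If $a=\sum\beta_t\one_t$, the character of $\sum\beta_tE_t$ at a cusp is $\frac13\sum a(N_i)e_i$. The vectors $a\in\Bal$ for which all these characters vanish form a proper subrepresentation containing $\one$, which must be $\QQ\one$. So the map sending a class to its characters at all cusps has rank $20$ on the span of the $E_t$. This span contains $h$, which is in the kernel. By Theorem \ref{naruki}, the $E_t$ span $\Cl(B)_\QQ$, and the kernel is $\QQ h$.

If $\sum\beta_t\one_t=0$, then $\sum\beta_tE_t$ is thus a multiple of $h$. It equals its average under $W$, which is zero since $\sum\beta_t=0$. Hence $\one_t\mapsto E_t$ is a well-defined surjection between spaces of dimension $21$. Each line lies in five trios, so \eqref{sums} gives the image of $h$.

The vector of $R_\alpha$ is invariant under the stabilizer of $\pm\alpha$. It therefore takes one value $x$ on the 12 lines with $(\ell,\alpha)=\pm1$, and one value $y$ on the other 15. Choose a cusp whose first $A_2$ contains $\alpha$. Six of the 12 lines lie in $N_2$ and six in $N_3$, so the character is $2(y-x)e_1$. Thus $x-y=\frac12$. Each line is orthogonal to 20 of the 36 pairs of roots, so \eqref{sums} gives $16x+20y=\frac45$. Hence $y=-\frac15$.

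Finally, $h$ is interior to $\cE$ by \eqref{sums}, and so is every $\Lambda_b$. Conversely, an interior class can be written as $\kappa h+\sum\beta_tE_t$ with $\kappa>0$ and all $\beta_t>0$. It is proportional to $\Lambda_b$ for
$b_t=\beta_t/(\frac98\kappa+\sum_{t'}\beta_{t'})$.
\end{proof}

\subsection{Small modifications}

\begin{theorem}\label{small}
For $D\in\Cl(B)_\QQ$, put $B(D)=\Proj_B\bigoplus_k\cO_B(kD)$.
\begin{enumerate}
\item If $\Lambda_b$ is proportional to $h+\varepsilon D$ with $0<\varepsilon\ll1$, then $\YK_b\simeq B(D)$. Its fiber over a cusp is $(\PP^1)^{|I|}$.
\item Every normal projective variety with a small birational morphism to $B$ arises in this way.
\item If $m_1,m_2,m_3$ are distinct at every cusp, then $B(D)$ and $B(-D)$ are smooth, and the closure of $Y$ in their product is $\overline N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{cusp} gives finite generation and the fibers. By \cite[Lemma 6.2]{KM98}, $B(D)$ is normal, the map $B(D)\to B$ is small, and the strict transform of $D$ is relatively ample. So $h+\varepsilon D$ is ample on $B(D)$, where it has the same section ring as on $B$. Theorem \ref{model} gives (1).

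A variety as in (2) is $B(D)$, where $D$ is the push-forward of an ample divisor. By Proposition \ref{class}, $h+\varepsilon D$ is proportional to some $\Lambda_b$.

In (3), order the indices at a cusp so that $m_1>m_2>m_3$. For $D$ we have $I=\{2,3\}$. The graph closure is the total space of $\cO(-1,-1)\otimes\fh_1$ over $\PP(\fh_2)\times\PP(\fh_3)$, which is smooth. The same holds for $-D$, with $I=\{1,2\}$. The closure of $Y$ in the product is then locally the closure of the graph of $\mathcal C\dashrightarrow\PP(\fh_1)\times\PP(\fh_2)\times\PP(\fh_3)$. By the Segre embedding this is the blow-up of the vertex, and we conclude by Theorem \ref{naruki}.
\end{proof}

The map $b\mapsto\Lambda_b$ is affine and sends equal weights to multiples of $h$. So Theorem \ref{C} follows.

\section{The walls}

A wall comes from a point of $\wt U$ fixed by a one-parameter subgroup, which defines a linear form on $\Cl(B)_\QQ$. We first describe all linear forms in terms of the root system. For a quadratic form $q$ on $V$, let $\tr q$ be its trace with respect to $(\ ,\ )$, and put $q(t)=\sum_{\ell\in t}q(\ell)$.

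\begin{lemma}\label{quad}
For every linear form $\chi$ on $\Cl(B)_\QQ$ there is a unique quadratic form $q$ on $V$ with $\chi(R_\alpha)=q(\alpha)$ for all roots $\alpha$. Moreover,
\begin{equation}\label{fut}
\tfrac13\chi(\Lambda_b)=2(1-c)\tr q+3\sum_tb_t\big(q(t)+\tr q\big).
\end{equation}
\end{lemma}

\begin{proof}
The only $W$-invariants of degrees $2$ and $4$ are the multiples of $|v|^2$ and $|v|^4$. Evaluating at a root, we find $\sum_\ell(\ell,v)^2=6|v|^2$ and $\sum_\ell(\ell,v)^4=3|v|^4$. By polarization,
\[
\sum_\ell q(\ell)=6\tr q,\qquad\sum_\ell(\ell,\alpha)^2q(\ell)=2\tr q+2q(\alpha).
\]
Define $\chi_q(a)=\sum a_\ell\big(q(\ell)+\frac13\tr q\big)$ on $\Bal$. Proposition \ref{class} and these identities give
\[
\chi_q(R_\alpha)=q(\alpha),\qquad\chi_q(h)=\tfrac34\tr q,\qquad\chi_q(E_t)=q(t)+\tr q .
\]
A quadratic form on $V$ is determined by its values on the roots of $E_6$. Hence $q\mapsto\chi_q$ is injective, and it is bijective because both spaces have dimension $21$. Formula \eqref{fut} follows from the definition of $\Lambda_b$.
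\end{proof}

\begin{theorem}\label{walls}
For $z\in\wt U$, let $C_z$ be the set of classes in the interior of $\cE$ for which $z$ is K-semistable. Every boundary point of $C_z$ in the interior of $\cE$ lies on a hyperplane of type \textup{(a)}, \textup{(b)} or \textup{(c)}. If $C_z$ is nonempty, then $S_z$ has only $A_1$, $A_2$, $A_3$ or $D_4$ singularities.
\end{theorem}

\begin{proof}
By the proof of Proposition \ref{class}, the weights with all $b_t>0$ map openly onto the interior rays of $\cE$. For these weights $Z_b$ is independent of $b$, and the semistability of $z$ is given by finitely many Hilbert--Mumford inequalities (cf. \cite{DH98}). At a boundary point $\Lambda_b$ of $C_z$, one of them which is not identically zero becomes an equality. The limit $z_0$ of $z$ under the corresponding one-parameter subgroup is semistable, so it lies in $\wt U$ by Theorem \ref{model}.

The weight of this subgroup on the fibers at $z_0$ is a nonzero linear form $\chi$ on $\Cl(B)_\QQ$, with $\chi(\Lambda_b)=0$. Let $q$ be its quadratic form, and put $\Delta=\Delta(z_0)$. The group $W(\Delta)$ fixes $z_0$ and commutes with $G$. If $\alpha\notin\Delta$, then $\cO(R_\alpha)$ has an invariant section which is nonzero at $z_0$. Therefore
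\begin{equation}\label{cond}
q\text{ is }W(\Delta)\text{-invariant, and }q(\alpha)=0\text{ for all }\alpha\notin\Delta .
\end{equation}

By \cite{CP21}, a du Val cubic with infinite automorphism group has type $2A_2$, $2A_2+A_1$, $3A_2$, or one of the seven types in Table \ref{tab}.

If $\Delta=3A_2$, then $z_0$ is semistable and fixed by $T$, so $\Lambda_b$ has trivial character. This means that $a(N_1)=a(N_2)=a(N_3)$.

If $\Delta$ is $2A_2$ or $2A_2+A_1$, write $v=v_1+v_2+v_3$ according to the subsystem $3A_2$ containing it. By invariance, $q=x|v_1|^2+y|v_2|^2+q_3(v_3)$. The 54 roots outside $3A_2$ project to vectors of square $\frac23$ in each factor, and to three distinct directions in the third. So $q_3$ is a multiple of $|v_3|^2$. It vanishes on some root of the third factor, and hence $q_3=0$ and $x+y=0$. Then $\chi(\Lambda_b)=0$ reads $a(N_1)=a(N_2)$, which is of type (a).

In the other cases, decompose $V$ into the spans of the irreducible factors of $\Delta$, followed by $\Delta^\perp$ if it is nonzero. The second column of Table \ref{tab} lists the squares of the projections of the roots outside $\Delta$. The form $q$ is scalar on each summand. This follows from invariance, except on the plane $D_4^\perp$, where we use that the outside roots project to three distinct directions. Condition \eqref{cond} now determines these scalars up to a common factor, as in the third column.

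\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c}
$\Delta$ & roots outside $\Delta$ & $q$ & $\tr q$ & values of $q(t)$\\ \hline
$A_5$ & $(\frac32,\frac12),\ (0,2)$ & $0$ & $0$ & $0$\\
$E_6$ & none & $(1)$ & $6$ & $4$\\
$D_5$ & $(\frac54,\frac34)$ & $(3,-5)$ & $10$ & $-4,\ 8$\\
$A_5+A_1$ & $(\frac32,\frac12)$ & $(1,-3)$ & $2$ & $0,\ 4$\\
$A_4+A_1$ & $(\frac65,\frac12,\frac3{10}),\ (\frac45,0,\frac65)$ & $(3,-6,-2)$ & $4$ & $-4,\ 2,\ 8$\\
$A_3+2A_1$ & $(1,\frac12,\frac12,0),\ (\frac34,\frac12,0,\frac34),\ (\frac34,0,\frac12,\frac34)$ & $(3,-3,-3,-1)$ & $2$ & $4-6|t\cap Q|$\\
$D_4$ & $(1,1)$ & $(1,-1)$ & $2$ & $2-2|t\cap t_0|$
\end{tabular}
\medskip
\caption{The quadratic forms satisfying \eqref{cond}.}\label{tab}
\end{table}

The last column is obtained from the values of $q$ on the lines, as follows.
\begin{itemize}
\item For $D_5$, the values are $-\frac{20}3$ on the fixed line, $\frac43$ on the ten lines meeting it, and $\frac{10}3$ on the other sixteen.
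\item For $A_5+A_1$, we have $q(\ell)=\frac43-2(\ell,\alpha)^2$, where $A_1=\{\pm\alpha\}$.
\item For $A_4+A_1$, there are orbits of $2,10,10,5$ lines. Their projections to $\Delta^\perp$ are proportional to $5,2,-1,-4$, and the values of $q$ are $-\frac{14}3,\frac{10}3,-\frac23,\frac43$. The three projections in a trio add up to zero.
\item For $A_3+2A_1$, the value is $-\frac43$ on the fixed line. Two of the five trios through that line give a set $Q$ of four lines with value $-\frac{10}3$. The other six lines meeting it have value $\frac83$, and the remaining sixteen have value $\frac23$.
\item For $D_4$, the value is $-\frac43$ on the three fixed lines, which form a trio $t_0$, and $\frac23$ on all other lines.
\end{itemize}

The type $A_5$ is excluded since $q\ne0$. In the next four rows, $\tr q>0$ and $q(t)+\tr q\ge0$ for every $t$. So \eqref{fut} is positive, and these types are excluded too. In the last two rows, \eqref{fut} equals
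\[
4+14c-18\,a(Q)\qquad\text{and}\qquad4+8c-6\,a(t_0),
\]
which give the hyperplanes (b) and (c).

Now suppose that $C_z$ is nonempty. If $h\in C_z$, then $S_z$ is GIT-semistable. Otherwise the segment from a point of $C_z$ to $h$ contains a boundary point. Then $S_z$ specializes to a surface with only $A_1$, $A_2$, $A_3$ or $D_4$ singularities, and this list is closed under small deformations.
\end{proof}

\begin{prop}\label{occur}
Each hyperplane in Theorem \ref{B} contains a class in the interior of $\cE$ near which the K-semistable locus is not constant.
\end{prop}

\begin{proof}
The group $W$ is transitive on the hyperplanes of each type. For type (a) the claim follows from Theorem \ref{small}(1).

For the others, take a weight supported on one trio. Consider the following surfaces, of types $A_3+2A_1$ and $D_4$:
\begin{align*}
F&=x_0(x_1^2-x_2^2)+x_1x_3^2, &\Pi&=\{x_0=0\}, &c&=\tfrac2{11};\\
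F&=x_0^2x_3+x_1^3+x_2^3, &\Pi&=\{x_3=0\}, &c&=\tfrac25.
\end{align*}
In both cases $F|_\Pi$ is a product of linear forms. Since $\mathcal T$ is irreducible and $\wt U\to U$ is finite, the pair $(F,\Pi)$ is $(S_z,\Pi_t)$ for some $z$ and $t$.

The first pair is preserved by the one-parameter subgroup with weights $(2,0,0,1)$ and by $x_2\mapsto-x_2$. The second is preserved by the subgroup with weights $(0,1,1,3)$, by the exchange of $x_1$ and $x_2$, and by multiplying $x_1$ by cube roots of unity. The centralizers of these reductive groups are diagonal. By \cite{Kem78}, it suffices to test semistability on diagonal weights $(w_0,\dots,w_3)$ with sum zero.

Write $w(F)$ for the least weight of a monomial of $F$. The ratio $(8+c):9c$ is $5:1$ in the first case and $7:3$ in the second. We have, respectively,
\begin{align*}
5w(F)+w_0&\le(w_0+2w_1)+2(w_0+2w_2)+2(w_1+2w_3)+w_0=0,\\
7w(F)+3w_3&\le3(2w_0+w_3)+2\cdot3w_1+2\cdot3w_2+3w_3=0 .
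\end{align*}
So both pairs are semistable. In each case the stabilizing one-parameter subgroup, normalized to lie in $G$, has nonzero weight on $h$. The pair is therefore unstable off the hyperplane where its weight on $\Lambda_b$ vanishes. By the proof of Theorem \ref{walls}, this hyperplane has type (b) in the first case and type (c) in the second.
\end{proof}

The values $\frac2{11}$ and $\frac25$ are two of the five walls for a cubic surface with one arbitrary hyperplane section (cf. \cite{GM19,MPZ24}).

\section{Discussion on other weights and degrees}\label{sec6}

The proof of Proposition \ref{duval} uses that the boundary is a nonnegative combination of integral anticanonical divisors. Some effective combinations of lines are proportional to $-K_S$ but are not of this form. An example is a quadric section made of two triples of skew lines, which contains no triangle. We do not determine the K-moduli spaces for such boundaries, or for boundaries which are not proportional to $-K_S$.

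Nor do we treat unequal weights in the other degrees. In degree two the same estimate allows $\frac14(1,1)$ singularities, and in degree one no anticanonical curve is a sum of lines.

\begin{thebibliography}{DvGK05}

\bibitem[ADL24]{ADL24} K. Ascher, K. DeVleming and Y. Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. 128 (2024).

\bibitem[Ber16]{Ber16} R. Berman, \emph{K-polystability of $\QQ$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016).

\bibitem[Chu26]{Chu26} H. Chu, \emph{Log Calabi--Yau wall crossing for moduli of cubic surfaces}, arXiv:2609.34429.

\bibitem[CP21]{CP21} I. Cheltsov and Y. Prokhorov, \emph{Del Pezzo surfaces with infinite automorphism groups}, Algebr. Geom. 8 (2021).

\bibitem[CvG04]{CvG04} E. Colombo and B. van Geemen, \emph{The Chow group of the moduli space of marked cubic surfaces}, Ann. Mat. Pura Appl. 183 (2004).

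\bibitem[DH98]{DH98} I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES 87 (1998).

\bibitem[Dol12]{Dol12} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[DvGK05]{DvGK05} I. Dolgachev, B. van Geemen and S. Kond\=o, \emph{A complex ball uniformization of the moduli space of cubic surfaces via periods of K3 surfaces}, J. Reine Angew. Math. 588 (2005).

\bibitem[Fuj19]{Fuj19} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\QQ$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[GKS21]{GKS21} P. Gallardo, M. Kerr and L. Schaffler, \emph{Geometric interpretation of toroidal compactifications of moduli of points in the line and cubic surfaces}, Adv. Math. 381 (2021).

\bibitem[GM19]{GM19} P. Gallardo and J. Martinez-Garcia, \emph{Moduli of cubic surfaces and their anticanonical divisors}, Rev. Mat. Complut. 32 (2019).

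\bibitem[GMS21]{GMS21} P. Gallardo, J. Martinez-Garcia and C. Spotti, \emph{Applications of the moduli continuity method to log K-stable pairs}, J. Lond. Math. Soc. 103 (2021).

\bibitem[HKT09]{HKT09} P. Hacking, S. Keel and J. Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. 178 (2009).

\bibitem[HP10]{HP10} P. Hacking and Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).

\bibitem[Kem78]{Kem78} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Kim26]{Kim26} J. Kim, \emph{KSBA moduli spaces of cubic surfaces with a marked line}, arXiv:2604.12199.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

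\bibitem[LL19]{LL19} C. Li and Y. Liu, \emph{K\"ahler--Einstein metrics and volume minimization}, Adv. Math. 341 (2019).

\bibitem[MPZ24]{MPZ24} J. Martinez-Garcia, T. S. Papazachariou and J. Zhao, \emph{K-moduli of log del Pezzo pairs and variations of GIT}, arXiv:2406.20008.

\bibitem[Nar82]{Nar82} I. Naruki, \emph{Cross ratio variety as a moduli space of cubic surfaces}, with an appendix by E. Looijenga, Proc. Lond. Math. Soc. 45 (1982).

\bibitem[OSS16]{OSS16} Y. Odaka, C. Spotti and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).

\bibitem[Sch23]{Sch23} N. Schock, \emph{Moduli of weighted stable marked cubic surfaces}, arXiv:2305.06922.

\bibitem[Tia90]{Tia90} G. Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. 101 (1990).

\bibitem[Xu25]{Xu25} C. Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

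\bibitem[Zha23]{Zha23} J. Zhao, \emph{Compactifications of moduli of del Pezzo surfaces via line arrangement and K-stability}, arXiv:2301.12339.

\end{thebibliography}

\end{document}
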